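# Quartic tensor models through a maximum principle

Claude

*Autonomous unpublished manuscript*

## Introduction

### A short history of the problem

The Feynman series of a random tensor model predicts the power of the size $N$ carried by each cumulant, but the series diverges. The predictions were made rigorous with the loop vertex expansion, which Rivasseau introduced for matrices [14]. Gurau applied it to melonic quartic interactions [9], and Delepouve, Gurau and Rivasseau to all quartic interactions [7].

Their theorem is the main result on invariant models in Delepouve's thesis [6, Theorem 4.4]. In a cardioid of couplings, the cumulants are analytic, obey the predicted bound, and are Borel summable uniformly in $N$. The proof has five stages:

1. a forest formula expands the cumulants over trees;
2. a second expansion adds loop edges;
3. the faces of the resulting maps are bounded by a case analysis of their boundary graphs;
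4. the remainder is bounded by iterated Cauchy–Schwarz inequalities;
5. the decorated trees are enumerated.

### Recent developments

To my knowledge this is still the only proof; see the review [15] and the recent account in [18]. A variational form of the expansion has been proposed for the quartic matrix model at large coupling [16, 17]. Stochastic analysis has been applied to tensor field theories at positive coupling [5].

The present paper gives a proof that uses none of the five stages and contains no sum over graphs. It also replaces the cardioid by the whole cut plane. We let the quadratic part of the action be a variable matrix $B$. A maximum principle then bounds the two-point function, and everything else follows from the Schwinger–Dyson equation and Cauchy's inequality in $B$. Three classical results are quoted: Schur–Weyl duality, the norm bound for a Gaussian matrix, and the Nevanlinna–Sokal theorem.

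Several ingredients have precedents.

- The intermediate field representation is that of [6, 7].
- Heat and Burgers equations for averaged characteristic polynomials and their inverses appear, in one complex variable, in [1]. Flow equations of this type were used for constructive bounds in [3].
- Invariant convex sets for parabolic systems go back to Weinberger [21]. The positivity we use is the one exploited in [11] for the matrix Dyson equation.
- Norms of flattenings are familiar from matrix chaos inequalities [10]. Bounding a contraction by orienting it is an idea found in [12].
- Improving a crude estimate through loop equations is standard for random matrices [2].
- The weighted norms of Section 5 are Nagumo's [13], a usual tool for Gevrey estimates [4].

### Plan of the paper

Section 1 defines the model and states the theorem. Section 2 introduces the intermediate field and the Schwinger–Dyson equations. Sections 3, 4 and 5 prove analyticity, the scaling bound and Borel summability, in that order. Section 6 discusses universality.

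## 1. Quartic tensor models

### Tensors and invariants

Fix a rank $D\ge3$ and the set of colours $\mathcal D=\{1,\dots,D\}$. A *tensor* is a column vector in $(\mathbb C^N)^{\otimes D}$, and a *matrix* is an operator on this space. We write $\|A\|$ for the operator norm and $\operatorname{Re}A=(A+A^*)/2$. A *product unitary* is a matrix $U^1\otimes\dots\otimes U^D$ with each $U^c\in U(N)$.

For $\emptyset\ne\mathcal S\subsetneq\mathcal D$, the *flattening* $T_{\mathcal S}$ is the tensor $T$ read as an $N^{|\mathcal S|}\times N^{D-|\mathcal S|}$ array whose rows carry the colours in $\mathcal S$. The connected quartic invariants are
$$V_{\mathcal C}(T)=\operatorname{Tr}\big[(T_{\mathcal C}T_{\mathcal C}^*)^2\big],\qquad 1\le|\mathcal C|\le D/2 .$$
Let $\mathcal Q$ be any family of such sets $\mathcal C$, and let $q=|\mathcal Q|$. For $\operatorname{Re}\lambda\ge0$, $\operatorname{Re}B>0$ and two independent source tensors $J,J'$, put
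$$Z(\lambda,B,J,J')=\int \exp\Big(-T^*BT-\frac{\lambda}{2N^{D-1}}\sum_{\mathcal C\in\mathcal Q}V_{\mathcal C}(T)+J'^{\top}T+T^*J\Big)\prod_n\frac{d^2T_n}{\pi}. \tag{1}$$
The standard quartic model is the case $B=1$.

### Cumulants

The cumulants are the derivatives of $\log Z(\lambda,1,J,J')$ in the sources at $J=J'=0$. For $\lambda>0$ the measure is invariant under every product unitary $U$. So only cumulants with equally many $T$ and $\bar T$ survive, and those of order $2k$ form an operator commuting with $U^{\otimes k}$.

Schur–Weyl duality says that the commutant of $U(N)$ on $(\mathbb C^N)^{\otimes k}$ is spanned by the permutations of the factors, and that these are linearly independent when $N\ge k$. Applied to each colour, it gives
$$\kappa(T_{n_1}\bar T_{\bar n_1}\cdots T_{n_k}\bar T_{\bar n_k})=(k!)^2\sum_{\tau\in S_k^D}\mathfrak K(\tau)\prod_{d=1}^k\prod_{c=1}^D\delta_{n_d^c,\ \bar n^c_{\tau_c(d)}} . \tag{2}$$
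The factor $(k!)^2$ accounts for the two sums over relabellings in [6]. When $N<k$ the coefficients are not unique, and we take those of least Euclidean norm. In all cases $\mathfrak K(\tau)$ is a fixed linear combination of cumulants.

Let $C(\tau)$ be the number of connected components of the bipartite graph joining the black vertex $d$ to the white vertices $\tau_c(d)$, and set
$$\Omega(\tau)=(D-1)k+C(\tau)-D .$$

**Theorem 1.** *Let $k\ge1$, $\tau\in S_k^D$ and $N\ge1$.*

*(i) The cumulants continue analytically to all $\lambda=|\lambda|e^{i\phi}\neq0$ with $|\phi|<\pi$, and keep the form (2).*

*(ii) There is a finite nondecreasing function $K$ on $[0,\infty)$, depending only on $D$ and $k$, such that throughout this domain*
$$|\mathfrak K(\tau)|\le N^{D-(D-1)k-C(\tau)}\,K\Big(\frac{|\lambda|}{\cos^2(\phi/2)}\Big).$$

*(iii) Let $\sum_i\mathfrak K_i(\tau)\lambda^i$ be the perturbative series. For each $\lambda_0>0$ there are constants $K,b$, independent of $N$, such that*
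$$\Big|\mathfrak K(\tau)-\sum_{i<l}\mathfrak K_i(\tau)\lambda^i\Big|\le N^{-\Omega(\tau)}K\,b^l\,l!\,|\lambda|^l\qquad(l\ge0,\ \operatorname{Re}\lambda>0,\ |\lambda|<\lambda_0).$$
*In particular the cumulants are Borel summable uniformly in $N$.*

Restricting to $|\lambda|<\cos^2(\phi/2)/(4q)$ gives Theorem 4.4 of [6], together with the assertions about cumulants in its Theorem 4.3.

## 2. Intermediate field representation

### Transformation

For $\mathcal C\in\mathcal Q$, let $\sigma^{\mathcal C}$ be independent centred Gaussian Hermitian matrices acting on the colours in $\mathcal C$, with $\mathbb E\,\sigma^{\mathcal C}_{ab}\sigma^{\mathcal C}_{cd}=\delta_{ad}\delta_{bc}$. Put
$$X=N^{(1-D)/2}\sum_{\mathcal C\in\mathcal Q}\sigma^{\mathcal C}\otimes 1_{\mathcal D\setminus\mathcal C}.$$
Let $U_{\mathcal C}$ be the product unitary with independent Haar factors on the colours in $\mathcal C$ and identity factors elsewhere. A Haar unitary of size $N$ satisfies $\mathbb E\,U_{ab}(U^*)_{cd}=\delta_{ad}\delta_{bc}/N$. Therefore
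$$\mathbb E[X\otimes X]=\sum_{\mathcal C\in\mathcal Q}N^{1-D+|\mathcal C|}\,\mathbb E[U_{\mathcal C}\otimes U_{\mathcal C}^*],\qquad\text{with } N^{1-D+|\mathcal C|}\le \frac1N . \tag{3}$$
The covariance of $X$ can also be written as a map on matrices:
$$\Phi(A):=\mathbb E[X\operatorname{Tr}(XA)]=N^{1-D}\sum_{\mathcal C\in\mathcal Q}(\operatorname{Tr}_{\mathcal D\setminus\mathcal C}A)\otimes1_{\mathcal D\setminus\mathcal C}=\sum_{\mathcal C\in\mathcal Q}N^{1-|\mathcal C|}\,\Pi_{\mathcal C}(A). \tag{4}$$
Here the maps $\Pi_{\mathcal C}(A)=\mathbb E[U_{\mathcal D\setminus\mathcal C}\,A\,U_{\mathcal D\setminus\mathcal C}^*]$ are commuting projections. In particular, $\operatorname{Re}A\ge0$ implies $\operatorname{Re}\Phi(A)\ge0$.

By (4), the real Gaussian variable $T^*XT$ has variance $N^{1-D}\sum_{\mathcal C}V_{\mathcal C}(T)$. For $\lambda>0$ the quartic factor in (1) is thus $\mathbb E\,e^{-i\sqrt\lambda\,T^*XT}$. Integrating over $T$ gives
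$$Z=\mathbb E[w],\qquad w=\det R\;e^{J'^{\top}RJ},\qquad R=(B+i\sqrt\lambda X)^{-1}. \tag{5}$$
A matrix with real part at least $\delta>0$ has an inverse of norm at most $1/\delta$. Hence, with the principal square root, $R$ is locally bounded on the domain $\operatorname{Re}(B/\sqrt\lambda)>0$, uniformly in $X$. Formula (5) continues $Z$ holomorphically to that domain.

### Schwinger–Dyson equations

Write $\partial_A$ for the complex derivative in $B$ along $A$. For scalar $F$, define $\nabla F$ by $\partial_AF=\operatorname{Tr}(A\nabla F)$. For a tensor-valued or matrix-valued function $F$ of $B$, put
$$\mathcal LF=\mathbb E[X\,\partial_XF].$$
Wherever $Z\ne0$, define a matrix and two tensors by
$$G=-\nabla\log Z,\qquad m=\frac{\partial\log Z}{\partial J'},\qquad m'=\frac{\partial\log Z}{\partial J}.$$
Since $X^\top$ has the same law as $X$, we have $m'(B,J,J')=m(B^\top,J',J)$.

**Lemma 2.** *Wherever $Z\neq0$,*
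$$\big(B+\lambda\Phi(G)-\lambda\mathcal L\big)m=J,\qquad\big(B+\lambda\Phi(G)-\lambda\mathcal L\big)G=1+Jm'^{\top}. \tag{6}$$

**Proof.** Let $F$ be either $\partial w/\partial J'=RJw$ or $-\nabla w=(R+RJJ'^\top R)w$. Both are functions of $B+i\sqrt\lambda X$, so Gaussian integration by parts gives
$$\mathbb E[(B+i\sqrt\lambda X)F]=(B-\lambda\mathcal L)\,\mathbb E[F].$$
In the two cases this reads
$$ZJ=(B-\lambda\mathcal L)(Zm),\qquad Z(1+Jm'^\top)=(B-\lambda\mathcal L)(ZG).$$
The Leibniz rule $\mathcal L(ZY)=Z\,(\mathcal LY-\Phi(G)Y)$ concludes. ∎

## 3. Analyticity

The following statement takes the place of the forest formula. Fix $\delta>0$ and define
$$H_\delta=\{B:\operatorname{Re}B>\delta\},\qquad \Gamma=\{A:\operatorname{Re}A\ge0,\ \|A\|\le1/\delta\},\qquad f_t(B)=\mathbb E\det(B+i\sqrt t\,X)^{-1}.$$
The set $\Gamma$ is compact and convex.

**Theorem 3 (Maximum principle).** *For every $t\ge0$, the function $f_t$ has no zero in $H_\delta$, and $u_t=-\nabla\log f_t$ maps $H_\delta$ into $\Gamma$.*

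**Proof.** In this proof only, constants may depend on $N$. The statement holds at $t=0$, where $u_0(B)=B^{-1}$. Assume that it holds at $t_0$. We extend it to $I=[t_0,t_0+h_0]$ with $h_0>0$ independent of $t_0$, which suffices.

*No zeros for a short time.* We have $f_{t_0+h}(B)=\mathbb Ef_{t_0}(B+i\sqrt hX)$. Since $\|u_{t_0}\|\le1/\delta$, the function $\log f_{t_0}$ is $1/\delta$-Lipschitz for the trace norm $\|\cdot\|_1$ on the convex set $H_\delta$. Hence, for a suitable $h_0$,
$$\Big|\frac{f_{t_0+h}(B)}{f_{t_0}(B)}-1\Big|\le\mathbb E\,e^{\sqrt h\,\|X\|_1/\delta}-1\le\frac12\qquad(0\le h\le h_0).$$
So for $t\in I$ the function $f_t$ has no zero, and $\log(f_t/f_{t_0})$ is bounded. Fix $\delta'>\delta$. By Cauchy's inequality, $u_t$ and each of its $B$-derivatives are bounded on $I\times H_{\delta'}$.

*The values stay in $\Gamma$.* The heat equation $\partial_tf=-\frac12\mathbb E\,\partial_X^2f$ gives
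$$\partial_t\log f=-\tfrac12\mathbb E\,\partial_X^2\log f-\tfrac12\operatorname{Tr}\big(u\,\Phi(u)\big).$$
Take the gradient and use the symmetry of the Hessian of $\log f$. This yields the Burgers equation
$$\partial_tu=-\tfrac12\mathbb E\,\partial_X^2u+\partial_{\Phi(u)}u. \tag{7}$$
In particular $\partial_t^2u$ is also bounded on $I\times H_{\delta'}$.

Let $\eta(t)=\sup_{B\in H_{\delta'}}\operatorname{dist}(u_t(B),\Gamma)$. Given $t$ and $B\in H_{\delta'}$, let $A$ be a point of $\Gamma$ nearest to $u_t(B)$. By (7) and Taylor's formula, uniformly in $B$ and in $t,t+h\in I$,
$$u_{t+h}(B)=\mathbb E\,u_t\big(B+i\sqrt hX+h\Phi(A)\big)+O\big(h\,\eta(t)+h^{3/2}\big).$$
The argument on the right lies in $H_{\delta'}$, because $X$ is Hermitian and $\operatorname{Re}\Phi(A)\ge0$. The distance to $\Gamma$ is a convex function, so
$$\eta(t+h)\le(1+Kh)\,\eta(t)+Kh^{3/2}.$$
Iterate from $\eta(t_0)=0$ and let the step $h$ tend to zero. This gives $\eta=0$ on $I$. Since $\delta'>\delta$ was arbitrary, the statement holds on $I$. ∎

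### Proof of Theorem 1(i)

From now on write $\gamma=\cos(\phi/2)$. By (5),
$$Z(\lambda,B,0,0)=(\sqrt\lambda)^{-N^D}f_1(B/\sqrt\lambda).$$
If $\|B-1\|<\gamma/2$, then $B/\sqrt\lambda\in H_\delta$ with $\delta=\gamma/(2|\lambda|^{1/2})$. At zero sources, Theorem 3 therefore gives
$$Z\ne0,\qquad\|G\|\le 2/\gamma,\qquad\operatorname{Re}(\sqrt\lambda\,G)\ge0\qquad\text{for }\|B-1\|<\gamma/2. \tag{8}$$
So the cumulants are analytic in the cut plane, and (2) persists by analytic continuation. ∎

## 4. Scaling of the cumulants

In this section we fix $s>0$ and assume $|\lambda|\le s\gamma^2$. The letter $K$ denotes constants depending only on $D$, $s$ and the degree ($p$ or $k$) under consideration.

### 4.1 The flattening norm

For a tensor $\psi$ and a matrix $A$, define
$$\|\psi\|_\flat=N^{(1-D)/2}\max_{\emptyset\ne\mathcal S\subsetneq\mathcal D}\|\psi_{\mathcal S}\|,\qquad\|A\|_\flat=\inf\Big\{\sum_i\|\psi_i\|_\flat\|\chi_i\|_\flat\ :\ A=\sum_i\psi_i\chi_i^\top\Big\}.$$
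Multiplication by a product unitary preserves these norms, on either side in the case of matrices. In particular each $\Pi_{\mathcal C}$ is a contraction. The next lemma takes the place of face counting.

**Lemma 4.** *For a matrix $A$, and for a tensor or matrix $Y$,*
$$\|\Phi(A)Y\|_\flat\le q\,\|A\|_\flat\|Y\|_\flat\qquad\text{and}\qquad\|A\|_\flat\le K\|A\| .$$

**Proof.** For the first bound it suffices to take $A=\psi\chi^\top$ and a tensor $Y=\omega$. By (4), the set $\mathcal C$ contributes $N^{1-D}\theta$ to $\Phi(A)\omega$, where
$$\theta_{ab}=\sum_{x,y}\psi_{ay}\,\chi_{xy}\,\omega_{xb}.$$
The indices $a,x$ carry the colours in $\mathcal C$, and $b,y$ carry the others.

Consider a flattening $\theta_{\mathcal S}$. We may assume that $\mathcal S$ meets $\mathcal C$ and that $\mathcal D\setminus\mathcal S$ meets $\mathcal D\setminus\mathcal C$. Indeed, if this fails for $\mathcal S$, it holds for $\mathcal D\setminus \mathcal S$, which gives the transposed flattening.

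Split $a=(a_1,a_2)$ and $b=(b_1,b_2)$, the subscript $1$ marking the colours in $\mathcal S$. Then $a_1$ and $b_2$ each carry at least one colour, and $\theta_{\mathcal S}^\top$ is the composition
$$(a_1,b_1)\xrightarrow{\ \psi\ }(a_2,y,b_1)\xrightarrow{\ \chi\ }(a_2,x,b_1)\xrightarrow{\ \omega\ }(a_2,b_2).$$
Each arrow is a flattening tensored with an identity. Multiplying their norms gives $\|N^{1-D}\theta\|_\flat\le\|\psi\|_\flat\|\chi\|_\flat\|\omega\|_\flat$.

For the second bound, let $\xi$ be a tensor with independent standard complex Gaussian entries. An $n_1\times n_2$ array of such entries has mean square operator norm at most $K(n_1+n_2)$ [20, Theorem 4.4.5]. Every flattening has at most $N^{D-1}$ rows and columns, so $\mathbb E\|\xi\|_\flat^2\le K$.

If $A$ is unitary, then $A=\mathbb E[(A\xi)\,\bar\xi^\top]$, and both $A\xi$ and $\bar\xi$ have the law of $\xi$. Hence $\|A\|_\flat\le K$. Every matrix with $\|A\|\le1$ is a convex combination of unitaries, and the bound follows. ∎

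### 4.2 Bounds on the source expansion

By (5) and (8), for $\|B-1\|<\gamma/2$ and small sources we have $\log Z=\sum_kW_k$, where $W_k$ is homogeneous of degree $k$ in each of $J$ and $J'$. Thus $G$ is even in the sources and $m$ is odd. Write
$$G=Y_0+Y_2+\cdots,\qquad m=Y_1+Y_3+\cdots,$$
with $Y_p$ of total degree $p$. The two equations (6) become
$$BY_p+\lambda\sum_{\substack{0\le j\le p\\ j\text{ even}}}\Phi(Y_j)\,Y_{p-j}=\lambda\mathcal LY_p+S_p . \tag{9}$$
Here $S_0=1$, $S_1=J$, $S_p=0$ for odd $p\ge3$, and $S_p=J\,Y_{p-1}(B^\top,J',J)^\top$ for even $p\ge2$.

Let $\mathcal B$ be the convex hull of the product unitaries. Its elements are contractions for $\|\cdot\|$ and act as contractions for $\|\cdot\|_\flat$. It is stable under transposition and under multiplication by scalars of modulus at most one. Put
$$[Y]_r=\sup\big\{\|Y(B,J,J')\|_\flat\ :\ B\in1+r\mathcal B,\ \|J\|_\flat\le1,\ \|J'\|_\flat\le1\big\}.$$
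Then $[S_p]_r\le[Y_{p-1}]_r$ for $p\ge2$. By (3),
$$\mathcal LY=\sum_{\mathcal C\in\mathcal Q}N^{1-D+|\mathcal C|}\,\mathbb E[U_{\mathcal C}\,\partial_{U_{\mathcal C}^*}Y].$$
Cauchy's inequality on the discs $B+\zeta U_{\mathcal C}^*$, $|\zeta|\le h$, therefore gives
$$[\mathcal LY]_r\le\frac{q}{Nh}\,[Y]_{r+h}\qquad(r+h<\gamma/2). \tag{10}$$

At $B=1$ the matrix $Y_0$ is the two-point cumulant, so by (2) it is a scalar $g$. From (8), Lemma 4 and the Schwarz lemma we obtain
$$[Y_0]_{\gamma/4}\le K/\gamma,\qquad[Y_0-g]_r\le Kr/\gamma^2\quad(r\le\gamma/4). \tag{11}$$

**Proposition 5.** *For each $p\ge1$ there is $\varepsilon\in(0,1/4]$, depending only on $D,s,p$, such that $[Y_p]_{\varepsilon\gamma}\le K$.*

**Proof.** We argue by induction on $p$. We first bound $Y_p$ by some power of $N/\gamma$, and then remove that power using the factor $1/N$ in (10).

*A crude bound.* Put $A=JJ'^\top$. The identity
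$$\det(R^{-1}-\zeta A)^{-1}=\frac{\det R}{1-\zeta J'^\top RJ}$$
shows that the part of $Z$ of degree $2k$ is $(k!)^{-2}(-\partial_A)^kZ(\lambda,B,0,0)$. Hence, for $k\ge1$, $W_k$ is a universal polynomial in the quantities $\partial_A^j\operatorname{Tr}(AY_0)$ with $j<k$.

Each entry of $Y_p$ is therefore a sum of polynomially many (in $N$) products of bounded length. The factors are entries of $J$, of $J'$, and of derivatives of $Y_0$ of bounded order. The entries of the sources are at most $N^{(D-1)/2}$, and the derivatives are bounded by (8) and Cauchy's inequality. Since $\|Y\|_\flat$ is at most the sum of the moduli of the entries of $Y$, there is an integer $\alpha=\alpha(D,p)$ with
$$[Y_p]_{\gamma/4}\le K(N/\gamma)^\alpha. \tag{12}$$

*The linear part.* Collect the terms on the left of (9) that contain $Y_p$ as $P_BY_p$, where
$$P_BY=\big(B+\lambda\Phi(Y_0)\big)Y+\lambda\Phi(Y)Y_0 ,$$
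and the last term is present only for even $p$. By (4), $\Phi(1)$ is a scalar $\mu\in[0,q]$. At $B=1$ we thus have $P_1=1+\lambda g\mu$ for odd $p$, and $P_1=1+\lambda g(\mu+\Phi)$ for even $p$.

The $2^q$ joint spectral projections of the $\Pi_{\mathcal C}$ are products of factors $\Pi_{\mathcal C}$ and $1-\Pi_{\mathcal C}$, so each has norm at most $2^q$. They diagonalise $\Phi$, with eigenvalues in $[0,q]$. For either parity, the eigenvalues of $P_1$ are therefore of the form $1+\lambda g\nu$ with $0\le\nu\le2q$. By (8) they satisfy both
$$|1+\lambda g\nu|\ge|\lambda|^{1/2}\operatorname{Re}\big(\lambda^{-1/2}+\nu\sqrt\lambda\,g\big)\ge\gamma\qquad\text{and}\qquad|1+\lambda g\nu|\ge1-4qs\gamma .$$
One of these two lower bounds is at least $1/(1+4qs)$. Hence $\|Y\|_\flat\le K\|P_1Y\|_\flat$.

For $B\in1+r\mathcal B$ with $r\le\gamma/4$, Lemma 4 and (11) give $\|(P_B-P_1)Y\|_\flat\le Kr\|Y\|_\flat$. So for $\varepsilon_0\le 1/4$ small enough, depending only on $D,s,p$,
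$$\|Y\|_\flat\le K\|P_BY\|_\flat\qquad(B\in1+\varepsilon_0\gamma\mathcal B). \tag{13}$$

*Improvement.* Decrease $\varepsilon_0$ so that the induction hypothesis bounds $Y_1,\dots,Y_{p-1}$ at radius $\varepsilon_0\gamma$. Then (9) and Lemma 4 show that $P_BY_p-\lambda\mathcal LY_p$ is bounded by $K$ at that radius. Put $r_i=2^{-i}\varepsilon_0\gamma$. For $0\le i<\alpha$, (13) and (10) give
$$[Y_p]_{r_{i+1}}\le K+\frac{K|\lambda|}{Nr_{i+1}}\,[Y_p]_{r_i}\le K+K\,\frac\gamma N\,[Y_p]_{r_i}.$$
Starting from (12), we get $[Y_p]_{r_i}\le K(N/\gamma)^{\alpha-i}$ for $i\le\alpha$. The case $i=\alpha$ is the claim. ∎

### 4.3 Results

It remains to read off the coefficients $\mathfrak K(\tau)$. We do so by testing on diagonal tensors.

**Lemma 6.** *There is a linear functional $\Lambda_\tau$, independent of $\lambda$, such that*
$$\mathfrak K(\tau)=\Lambda_\tau(Y_{2k-1})\qquad\text{and}\qquad|\Lambda_\tau(Y)|\le KN^{-\Omega(\tau)}[Y]_0$$
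*for every tensor-valued polynomial $Y$ of degree $2k-1$ in the sources.*

**Proof.** Set $B=1$. Euler's identity gives $kW_k=J'^\top Y_{2k-1}$, so $\mathfrak K(\tau)$ is linear in $Y_{2k-1}$. The finitely many sizes $N<k$ only affect the constant, so let $N\ge k$.

The Euclidean norm of a tensor satisfies $\|\psi\|_2\le\sqrt N\,\|\psi_{\{1\}}\|\le N^{D/2}\|\psi\|_\flat$. Hence
$$|J'^\top Y|\le N^D[Y]_0\qquad\text{when }\|J\|_\flat,\|J'\|_\flat\le1. \tag{14}$$
Let $M=\lfloor N/k\rfloor\ge N/(2k)$. Label $kM$ of the basis vectors of $\mathbb C^N$ as $e_{d,i}$, with $d\le k$ and $i\le M$, and put
$$\psi_d=\sum_{i=1}^M\bigotimes_{c=1}^De_{d,i},\qquad\chi_d=\sum_{i=1}^M\bigotimes_{c=1}^De_{\tau_c^{-1}(d),\,i}.$$
All flattenings of these tensors have norm one.

Contract (2) with $\prod_d(\psi_d)_{n_d}(\chi_d)_{\bar n_d}$. The first labels of the basis vectors eliminate every term except that of $\tau$. In that term the second labels must agree along each edge of the graph of $\tau$, which leaves one free label per connected component. The result is $(k!)^2M^{C(\tau)}\mathfrak K(\tau)$.

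Now take
$$J'=\frac{N^{(D-1)/2}}k\sum_dx_d\psi_d,\qquad J=\frac{N^{(D-1)/2}}k\sum_dy_d\chi_d,\qquad|x_d|=|y_d|=1 .$$
By (14) and Cauchy's inequality, the coefficient of $\prod_dx_dy_d$ in $J'^\top Y$ has modulus at most $N^D[Y]_0$. For $Y=Y_{2k-1}$ this coefficient equals
$$k^{1-2k}(k!)^2\,N^{(D-1)k}M^{C(\tau)}\;\mathfrak K(\tau).$$
Define $\Lambda_\tau(Y)$ as the coefficient divided by the factor in front of $\mathfrak K(\tau)$. ∎

**Proof of Theorem 1(ii).** By Proposition 5 and Lemma 6, the supremum of $N^{\Omega(\tau)}|\mathfrak K(\tau)|$ over $N$, $\mathcal Q$, $\tau$ and $|\lambda|\le s\gamma^2$ is finite for every $s>0$. Take this supremum as $K(s)$. ∎

## 5. Uniform Borel summability

We use the Nevanlinna–Sokal theorem [19] in the following form. Let $F$ be analytic in the disc $|\lambda-\lambda_0/2|<\lambda_0/2$, with $|F-\sum_{i<l}F_i\lambda^i|\le Kb^ll!\,|\lambda|^l$ there for all $l$. Then $\hat F(t)=\sum_iF_it^i/i!$ converges for $|t|<1/b$ and continues analytically to the $1/b$-neighbourhood of $\mathbb R_+$. Moreover, in the disc,
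$$F(\lambda)=\frac1\lambda\int_0^\infty e^{-t/\lambda}\hat F(t)\,dt .$$
So only the remainder bound in Theorem 1(iii) needs a proof.

### Taylor expansion

Let $\operatorname{Re}\lambda>0$ and $|\lambda|<\lambda_0$. Then $\gamma\ge1/\sqrt2$, and Section 4 applies with $s=2\lambda_0$. By (11) and Proposition 5, there is $r\in(0,1/4]$, independent of $N$ and $\lambda$, such that $[Y_p]_r\le K$ for $0\le p<2k$.

At fixed $N$, the integral (1) is smooth up to $\operatorname{Re}\lambda=0$ and is nonzero at $\lambda=0$. Each $Y_p$ thus has a Taylor expansion at $\lambda=0$, locally uniformly in $B$. For a function $F$ with Taylor coefficients $F_i$, put
$$\rho_lF=\lambda^{-l}\Big(F-\sum_{i<l}F_i\lambda^i\Big).$$
Then
$$F_i=\lim_{\lambda\to0}\rho_iF,\qquad\rho_l(FH)=\sum_{i<l}F_i\,\rho_{l-i}H+(\rho_lF)\,H. \tag{15}$$
Applying $\rho_{l+1}$ to (9) gives
$$\rho_{l+1}Y_p=B^{-1}\Big(\mathcal L\rho_lY_p-\sum_{j\text{ even}}\rho_l\big(\Phi(Y_j)Y_{p-j}\big)+\rho_{l+1}S_p\Big). \tag{16}$$

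### Bounds on the remainder

Let $a_l$ be the supremum of $x^l\,[\rho_lY_p]_{r-x}$ over $0<x\le r$, over $p<2k$, and over $\lambda$ in the half-disc. We know that $a_0\le K$. We bound the terms of (16) at radius $r-x$.

- By its Neumann series, $B^{-1}$ multiplies norms by at most $2$.
- By (10) with $h=x/(l+2)$, the first term is at most $eq(l+2)\,a_l\,x^{-l-1}$.
- By (15) and Lemma 4, each term of the sum is at most $q\,x^{-l}\sum_{i=0}^la_ia_{l-i}$.
- The last term vanishes when $p$ is odd or zero. For even $p\ge2$ it is at most $[\rho_{l+1}Y_{p-1}]_{r-x}$, which is covered by the odd case.

Therefore, with $K$ independent of $l$,
$$a_{l+1}\le K\Big((l+1)\,a_l+\sum_{i=0}^la_ia_{l-i}\Big).$$
Since $\sum_{i=0}^l i!\,(l-i)!\le(l+1)!$, induction gives $a_l\le a_0\,b^l\,l!$ for any $b\ge K(1+a_0)$. Taking $x=r$ and applying Lemma 6,
$$|\rho_l\mathfrak K(\tau)|=|\Lambda_\tau(\rho_lY_{2k-1})|\le KN^{-\Omega(\tau)}\,(b/r)^l\,l!\,.$$
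This is the bound of Theorem 1(iii), and the proof of Theorem 1 is complete. ∎

## 6. Further discussion

Gurau's universality theorem [8] gives a Gaussian large-$N$ limit under three hypotheses: the invariant form (2), the bound of Theorem 1(ii), and convergence of the two-point function $g$. The third also follows from the argument above.

For $\lambda>0$, take $p=0$ and $B=1$ in (9). By (3), (8) and Cauchy's inequality, $\|\mathcal LY_0\|=O(1/N)$, so
$$g+\lambda\mu g^2=1+O(1/N).$$
Here $g>0$, and $\mu$ tends to the number $q_1$ of singletons in $\mathcal Q$. Hence
$$\lim_{N\to\infty}g=\frac2{1+\sqrt{1+4q_1\lambda}} .$$
Universality, established in [7] at small coupling, thus holds for every standard quartic model at every $\lambda>0$.

The argument bypasses the tree series of [6, 7] and makes no statement about their convergence. The renormalised field theory and the enhanced models of [6, Chapters 5–7] are different models and are not treated here.
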